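\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{remarks}[subsection]{Remarks}

\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\HH{\mathcal{H}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ff{\varphi}
\def\ee{\varepsilon}
\def\ca{\mathsf{a}}
\def\cb{\mathsf{b}}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\sloppy

\title{The moment functions of quantum L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

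\begin{abstract}
K\"ostler and Speicher showed that the moments of an order invariant
quantum L\'evy process are polynomials in time. We drop order
invariance and determine exactly which sequences of functions are the
moments of a quantum L\'evy process. For selfadjoint processes we
determine the first $N$ moments, for every $N$, up to polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The moments of a classical L\'evy process are polynomials in time,
because independence determines all mixed moments of the increments.
In the operator algebraic theory of white noises, which goes back to
K\"ummerer (see \cite{HKK,Kos}), independence only means that the trace
factorizes on two algebras belonging to disjoint intervals. This
covers classical, free and $q$-deformed processes at once, but it
leaves most mixed moments of order four and higher undetermined.

K\"ostler and Speicher \cite{KS} asked how the moments $\ff(B_t^n)$ of
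a quantum L\'evy process in this sense depend on $t$. They proved that
they are polynomials if the process is order invariant
\cite[Theorem 4.10]{KS}, and gave examples whose fourth moment is not a
polynomial. They considered an answer for all processes to be out of
reach, and possibly non-existent. As far as we know, the only general
results on moments of arbitrary order are K\"ostler's bounds for
$\|B_t\|_p$ in terms of $t^{1/p}$ and $t^{1/2}$ \cite{Kos}, which rest
on the martingale inequalities of Junge and Xu \cite{JX}.

We give the answer for all processes (Theorem \ref{main}). The $n$-th
moment of a centred process has a locally Lipschitz derivative, and its
second derivative is asymptotically at most $(Kn)^{n/2}t^{n/2-2}$, with
$K$ independent of $n$. The moments vanish at $t=0$, and the first
three are known from \cite{KS}. There is no other restriction: all
moments can be prescribed simultaneously, for all times.

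The restrictions come from a H\"older type inequality for three
adjacent intervals. For the converse we construct Gaussian variables
whose commutation relations at two times depend on a further noise
between those times. The processes in Theorem \ref{main}, like those in
\cite{KS}, need not be selfadjoint. For selfadjoint processes there are
additional positivity constraints. In the last section we describe
their fourth moment and each odd moment exactly, and any finite set of
their moments up to polynomials. There we also prove a converse of the
theorem of K\"ostler and Speicher for finitely many moments.

\section{Basic Definitions}

We recall the frame of \cite{KS}.

\begin{notation}
The set of bounded intervals $[s,t)$ with $s<t$ is denoted by $\cI$, and
$|I|$ is the length of $I$. For a von Neumann algebra $\cA$ with a
faithful normal tracial state $\ff$ we write $L^p(\cA)$ for the
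non-commutative $L^p$-spaces and $L^{\infty-}(\cA)$ for their
intersection over $p<\infty$. These spaces satisfy H\"older's inequality
and form a complex interpolation scale \cite{PX}.
\end{notation}

\begin{definition}
A \emph{continuous Bernoulli system} is such a pair $(\cA,\ff)$, with
separable predual, together with von Neumann subalgebras
$(\cA_I)_{I\in\cI}$ which generate $\cA$, increase with $I$, and satisfy
$$\ff(xy)=\ff(x)\ff(y)\qquad(x\in\cA_I,\ y\in\cA_J,\ I\cap J=\emptyset).$$
\end{definition}

\begin{definition}
A \emph{flow} is a family $B_I\in L^{\infty-}(\cA_I)$, $I\in\cI$, which
is continuous in the endpoints of $I$ in each $L^p$, $p<\infty$, and
satisfies $B_{[s,u)}=B_{[s,t)}+B_{[t,u)}$. It is \emph{centred} if
$\ff(B_I)=0$ for all $I$. It is \emph{stationary} if the joint moments
of the $B_I$ and their adjoints do not change under a common translation
of the intervals. In that case $B_t:=B_{[0,t)}$, $B_0:=0$, is a
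\emph{quantum L\'evy process}. It is \emph{order invariant} if the joint
moments over disjoint intervals do not change under separate
translations which keep the intervals disjoint and in the same order.
\end{definition}

\begin{remarks}\label{basic}
1) For a quantum L\'evy process $\ff(B_t)=t\ff(B_1)$, so nothing is lost
by considering only centred ones.

2) The factorization extends to $L^{\infty-}$. For disjoint $I,J$ it gives
\begin{equation}\label{two}
\|xy\|_2=\|x\|_2\|y\|_2\qquad
(x\in L^{\infty-}(\cA_I),\ y\in L^{\infty-}(\cA_J)).
\end{equation}
Let $E_I$ be the conditional expectation onto $\cA_I$. For a centred
flow we have $E_IB_J=B_I$ whenever $I\subset J$. Thus for a centred
quantum L\'evy process $\|B_t\|_p$ is non-decreasing in $t$. Also
$\|B_t\|_2^2=t\|B_1\|_2^2$.

3) Tensor products and free products of continuous Bernoulli systems,
formed interval by interval, are continuous Bernoulli systems. In both
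products the sum of two stationary flows, one from each factor, is
stationary. It is order invariant if the summands are. In the tensor
product the moments of the sum are given by the binomial convolution
$$(f*g)_n=\sum_{k=0}^n\binom nk f_kg_{n-k}\qquad(f_0=g_0=1).$$
\end{remarks}

\section{Moments of general quantum L\'evy processes}

\begin{definition}
Put $\cE_1=\{0\}$ and $\cE_2=\cE_3=\CC t$, with norm $|f'(0)|$. For
$n\geq4$ let $\cE_n$ be the Banach space of all $C^1$-functions
$f:[0,\infty)\to\CC$ with $f(0)=0$, $f'$ locally Lipschitz, and
$$\|f\|_{\cE_n}:=|f'(0)|+\sup_{t>0}\,(1+t)^{2-n/2}|f''(t)|<\infty.$$
Here and below, bounds on second derivatives are meant up to null sets.
A sequence $(f_n)_{n\geq1}$ is \emph{admissible} if $f_n\in\cE_n$ for
all $n$ and there is a constant $K$ such that
\begin{equation}\label{growth}
\limsup_{t\to\infty}\,t^{2-n/2}|f_n''(t)|\leq(Kn)^{n/2}
\qquad\text{for all $n$.}
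\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $(f_n)_{n\geq1}$ be a sequence of functions $[0,\infty)\to\CC$. There
is a centred quantum L\'evy process with
$$\ff(B_t^n)=f_n(t)\qquad\text{for all $n\geq1$ and all $t\geq0$}$$
if and only if $(f_n)_{n\geq1}$ is admissible.
\end{theorem}

In particular the moments are always continuously differentiable, and
from the fourth on they need not be twice differentiable. Condition
\eqref{growth} is void if one prescribes only finitely many moments, or
all moments on a bounded time interval.

We prove necessity in this section and sufficiency in the next.

\subsection{Two inequalities}
Bounds of the following kind are known from \cite{Kos}. We give a direct
proof, since we need the dependence on $p$.

\begin{lemma}\label{norms}
Let $B$ be a centred stationary flow and $p\geq2$ an even integer.
\begin{enumerate}
\item[(i)] For $|I|\leq1$ and $2\leq q\leq p$ we have
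$\|B_I\|_q\leq4\|B_1\|_p\,|I|^{1/q}$.
\item[(ii)] We have $\|B_t\|_p\leq C_p\|B_1\|_p\sqrt{1+t}$, where $C_p$
depends only on $p$, and
$\limsup_{t\to\infty}t^{-1/2}\|B_t\|_p\leq2\sqrt p\,\|B_1\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $N\geq1/(2|I|)$ disjoint translates $I_1,\dots,I_N$ of $I$ in
$[0,1)$. The map $x\mapsto(E_{I_k}x-\ff(x))_k$ is a contraction from
$L^2$ to $\ell^2(L^2)$, by independence, and has norm at most $2$ from
$L^\infty$ to $\ell^\infty(L^\infty)$. Interpolating and taking $x=B_1$
gives $N\|B_I\|_p^p\leq2^p\|B_1\|_p^p$. This proves the case $q=p$. The
case $q=2$ is clear, and H\"older's inequality gives the exponents in
between.

(ii) Suppose first that $B$ is selfadjoint and $\|B_1\|_p=1$. Put
$\sigma=\|B_1\|_2$, $x=B_N$, $d=B_{[N,N+1)}$ and $a_N=\|x\|_p$. Then
$a_N\geq\max(1,\sigma\sqrt N)$ for $N\geq1$. Expand $\ff((x+d)^p)$. Words
with exactly one $d$ have trace zero.

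For words with two letters $d$, consider the joint spectral measure $\pi$
of left and right multiplication by $x$ in the vector $d\in L^2(\cA)$.
By independence both marginals of $\pi$ are $\sigma^2$ times the
distribution of $x$. Thus for $i+j=p-2$,
$$|\ff(x^idx^jd)|=\Bigl|\int u^iv^j\,d\pi(u,v)\Bigr|\leq\sigma^2a_N^{p-2}.$$
Using H\"older's inequality on the remaining words, we get
$$a_{N+1}^p\leq a_N^p+\tbinom p2\sigma^2a_N^{p-2}+2^pa_N^{p-3}.$$
Since $(1+u)^{2/p}\leq1+2u/p$, it follows that
$a_{N+1}^2\leq a_N^2+(p-1)\sigma^2+2^p/a_N$. Together with monotonicity
in $t$ this gives both claims, without the factor $2$. For general $B$,
apply this to the real and imaginary parts.
\end{proof}

In the next lemma the reciprocal exponents add up to $1$ on each side
separately. H\"older's inequality would only allow a total of $1$.

\begin{lemma}\label{three}
Let $I_-,J,I_+$ be adjacent intervals, in this order. Consider a word
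$w=y_1x_1\cdots y_lx_l$ with $x_i\in L^{\infty-}(\cA_J)$, in which each
$y_i$ is either a \emph{left} letter, from $L^{\infty-}(\cA_{I_-})$, or a
\emph{right} letter, from $L^{\infty-}(\cA_{I_+})$. Suppose that each
kind occurs at least twice. Then there are $p_i\in[2,2l]$ such that
$$|\ff(w)|\leq\prod_{i=1}^l\|y_i\|_{p_i}\|x_i\|_{2l},\qquad
\sum_{y_i\ \mathrm{left}}\frac1{p_i}=\sum_{y_i\ \mathrm{right}}\frac1{p_i}=1.$$
\end{lemma}

\begin{proof}
The exponents will depend only on which letters are left and which are
right. By density in $L^{2l}$ we may therefore assume that all letters
are bounded. We read $w$ cyclically.

Fix $i$, and suppose that $y_i$ is a left letter; the other case is
symmetric. Consider the subword which starts with $y_ix_i$ and ends at
the next right letter, and the subword which starts at the preceding
right letter and ends with $y_ix_i$. As there are at least two right
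letters, these subwords overlap only in $y_ix_i$. So one of them, say
$u$, misses some left letter. It contains exactly one right letter, hence
the complementary subword $v$ contains letters of both kinds. We have
$|\ff(w)|\leq\|u\|_2\|v\|_2$.

The right letter of $u$ stands at one end, and the rest of $u$ lies in
$\cA_{I_-\cup J}$. So \eqref{two} splits off the $2$-norm of this right
letter. In the rest of $u$ we use $\|y_ix_i\|_2=\|y_i\|_2\|x_i\|_2$, and
the operator norm for all other letters. The word $v$ contains some
$y_jx_jy_{j+1}$ with $y_j$ and $y_{j+1}$ of different kinds. By
\eqref{two},
$$\|y_jx_jy_{j+1}\|_2\leq\|y_j\|_2\|x_j\|_\infty\|y_{j+1}\|_2.$$
We use the operator norm for the other letters of $v$.

Thus $|\ff(w)|$ is at most a product of norms of the letters, in which
the $2$-norm is taken of $x_i$, of exactly two left letters and of
exactly two right letters, with $y_i$ among these four. All other norms
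are operator norms. By multilinear complex interpolation
\cite[Theorem 4.4.1]{BL}, the tuples of reciprocal exponents for which
such an inequality holds with constant $1$ form a convex set. Averaging
our $l$ tuples over $i$ proves the lemma.
\end{proof}

\begin{proposition}\label{necessary}
The moments $m_n(t)=\ff(B_t^n)$ of a centred quantum L\'evy process form
an admissible sequence. Moreover
$\|m_n\|_{\cE_n}\leq C_n'\|B_1\|_{2n^2}^n$, where $C_n'$ depends only on $n$.
\end{proposition}

\begin{proof}
Let $t>0$ and $0<h\leq1$. Put $a=B_{[-h,0)}$, $x=B_t$ and $b=B_{[t,t+h)}$.
By stationarity
\begin{multline}\label{difference}
m_n(t+2h)-2m_n(t+h)+m_n(t)\\
=\ff\bigl((a+x+b)^n-(a+x)^n-(x+b)^n+x^n\bigr).
\end{multline}
This is the sum of the traces of all words of length $n$ in $a,x,b$ which
contain both $a$ and $b$. If $a$ or $b$ occurs only once, the trace
factorizes and is zero. Each remaining word has $l\geq4$ letters from
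$\{a,b\}$. After a rotation it has the form of Lemma \ref{three}, with
the $x_i$ powers of $x$. By that lemma and Lemma \ref{norms}(i), its
trace is at most $h^2(4\|B_1\|_{2l})^l\|B_t\|_{2ln}^{n-l}$ in modulus. So
\eqref{difference} is bounded by $h^2G_n(t)$, where
$$G_n(t)=\sum_{l=4}^n\binom nl(8\|B_1\|_{2l})^l\,\|B_t\|_{2ln}^{n-l}.$$
Letting $h\to0$, we get $|\int m_n\psi''|\leq\int G_n|\psi|$ for all test
functions $\psi$ on $(0,\infty)$. Thus the distribution $m_n''$ is a
function with $|m_n''|\leq G_n$. It vanishes for $n\leq3$.

Now $m_n$ is continuous at $0$ and $G_n$ is bounded near $0$, so $m_n'$ is
locally Lipschitz on $[0,\infty)$. Lemma \ref{norms}(i) gives
$|m_n'(0)|\leq(4\|B_1\|_{2n})^n$ for $n\geq2$, and Lemma \ref{norms}(ii)
gives the bound in $\cE_n$. Only the term $l=4$ of $G_n$ matters as
$t\to\infty$, so
$$\limsup_{t\to\infty}t^{2-n/2}G_n(t)\leq
\binom n4(8\|B_1\|_8)^4\bigl(32n\|B_1\|_2^2\bigr)^{n/2-2}$$
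for $n\geq4$. This implies \eqref{growth}.
\end{proof}

\begin{remark}
The same proof shows that the trace of any word of length $n$ in $B_t$
and $B_t^*$ lies in $\cE_n$. K\"ostler \cite{Kos} notes that
$\|B_t\|_p^p$ is differentiable at $t=0$ for $p=2,4$, and conjectures
this for all $p\geq2$, in a more general operator-valued setting. In the
present frame we obtain it for all even $p$.
\end{remark}

\section{Processes with prescribed moments}

\subsection{A Wick formula with weights on faces}
Let $(\Omega,d\omega)$ be a standard probability space. Let $S$ be a
countable set of labels, each of which has one of two \emph{colours}. For
$\mu,\nu\in S$ let $q_{\mu\nu}=q_{\nu\mu}:\Omega\to[-\frac18,\frac18]$ be
measurable, and zero if $\mu$ and $\nu$ have the same colour.

Consider a formal word
$$w=d_0X_{\mu_1}d_1\cdots X_{\mu_k}d_k\qquad(d_l\in L^\infty(\Omega)),$$
written along the boundary of a disc. A \emph{diagram} for $w$ is a
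pairing of its letters $X$ by chords, such that paired letters have the
same label and chords of the same colour do not cross. The chords cut the
disc into \emph{faces}. The chords crossing a given chord are mutually
disjoint, so the arrangement of faces depends only on the pairing. Give
each face $F$ its own variable $\omega_F\in\Omega$, and let $F(l)$ be the
face at which $d_l$ is written. We put
\begin{equation}\label{wick}
\tau(w)=\sum_{\text{diagrams}}\int\prod_{l=0}^kd_l(\omega_{F(l)})
\prod_{\text{crossings}}\Bigl(\sum_Fq_{\mu\nu}(\omega_F)\Bigr)\prod_Fd\omega_F.
\end{equation}
At each crossing, $\mu$ and $\nu$ are the labels of the two chords, and
the inner sum is over the four faces which meet there.

\begin{lemma}\label{fock}
Formula \eqref{wick} defines a tracial state on the $*$-algebra freely
generated by $L^\infty(\Omega)$ and selfadjoint elements $X_\mu$. It is a
vector state in a representation with $\|X_\mu\|\leq2\sqrt2$.
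\end{lemma}

We use the Fock space construction of Bo\.zejko and Speicher \cite{BS}
over the algebra $L^\infty(\Omega)$. For $q=0$ this is an operator-valued
semicircular system \cite{Sh}. Twisted Fock bimodules in general are
studied in \cite{KW}.

\begin{proof}
Let $\HH_n=L^2(\Omega\times(S\times\Omega)^n)$, with variables
$(\omega_0,\mu_1,\omega_1,\dots,\mu_n,\omega_n)$. For $1\leq i<n$ define
\begin{multline*}
(T_i\Phi)(\dots,\omega_{i-1},\mu,\omega_i,\nu,\omega_{i+1},\dots)\\
=\int\bigl(q_{\mu\nu}(\omega_{i-1})+q_{\mu\nu}(\omega_i)
+q_{\mu\nu}(\omega)+q_{\mu\nu}(\omega_{i+1})\bigr)\\
\times\Phi(\dots,\omega_{i-1},\nu,\omega,\mu,\omega_{i+1},\dots)\,d\omega.
\end{multline*}
These operators are selfadjoint, $\|T_i\|\leq\frac12$, and
$T_iT_j=T_jT_i$ for $|i-j|\geq2$. Among three labels two have the same
colour, so $T_iT_{i+1}T_i=0=T_{i+1}T_iT_{i+1}$.

For selfadjoint strict contractions satisfying the braid relations,
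\cite[Theorem 2.3]{BS} states that $P^{(n)}=\sum_\sigma T_\sigma$ is
strictly positive. Here $\sigma$ runs over the permutations of $n$
elements, and $T_\sigma$ is the product of the $T_i$ along a reduced word
for $\sigma$. Equip $\HH_n$ with the inner product
$\langle\,\cdot\,,P^{(n)}\cdot\,\rangle$ and form the direct sum over
$n\geq0$. Multiplication by $d(\omega_0)$ commutes with all $T_i$, so it
defines a $*$-representation of $L^\infty(\Omega)$.

Put $(\ell_\mu\Phi)(\omega_0,\mu_1,\omega_1,\dots)
=\delta_{\mu\mu_1}\Phi(\omega_1,\dots)$, and let $\ell_\mu^\dagger$ be the
adjoint of this isometry for the original inner product. We have
$\HH_{n+1}=L^2(\Omega\times S)\otimes\HH_n$ and $T_{i+1}=1\otimes T_i$. As
in the proof of \cite[Theorem 3.1]{BS},
$$P^{(n+1)}=(1\otimes P^{(n)})R,\qquad R=1+T_1+T_1T_2+\dots+T_1\cdots T_n,$$
and $\|R\|\leq2$ gives $P^{(n+1)}\leq2(1\otimes P^{(n)})$. So for the new
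inner product $\ell_\mu$ has norm at most $\sqrt2$ and adjoint
$\ell_\mu^\dagger R$. Put $X_\mu=\ell_\mu+\ell_\mu^\dagger R$.

Apply $w$ to $1\in\HH_0$, letter by letter from the right. At each stage
the variables are the labels of the open chords and the faces between
them, $\omega_0$ being the face at the boundary. The operator $\ell_\mu$
opens a chord and a new face. The operator
$\ell_\mu^\dagger T_1\cdots T_{m-1}$ leads the $m$-th open chord across
the $m-1$ open chords that began after it, and closes it. Here each $T_i$
inserts the weight of one crossing, integrates over the face which ends
there and starts a new face, while $\ell_\mu^\dagger$ checks the label and
integrates over $\omega_0$. Each diagram arises exactly once, so
$\langle1,w1\rangle=\tau(w)$. Finally, \eqref{wick} is invariant under
rotation of the word, so $\tau$ is a trace.
\end{proof}

\subsection{A family of continuous Bernoulli systems}\label{systems}
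We attach such variables to the points of a Poisson process. For earlier
white noises triggered by classical jump processes, see the references
in \cite{Kos}.

Let $\cX$ be the Banach space of sequences $\alpha=(\alpha_k)_{k\geq0}$ of
complex functions in $L^\infty(0,\infty)$ with
$\|\alpha\|=\sum_k\|\alpha_k\|_\infty<\infty$. Fix $\alpha\in\cX$ with
$\|\alpha\|\leq\frac18$, and Borel representatives with
$|\alpha_k|\leq\|\alpha_k\|_\infty$. Let $\gamma=(s_i,\xi_i)_{i\in\ZZ}$ be
a Poisson process of intensity $1$ on $\RR$, with its points $s_i$ in
increasing order and $s_0<0\leq s_1$. The marks $\xi_i\geq1$ are
independent and identically distributed, with finite moments of all
orders. Expectation over $\gamma$ is denoted by $\EE$.

Let $\Omega=\CC^\ZZ$, where the coordinates $\zeta_i$ are independent
standard complex Gaussians. Thus $\int|\zeta_i|^kd\omega=\Gamma(k/2+1)$.
For $i<j$ put
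$$W_{ij}=\sum_{l=i}^j\sqrt{\xi_l}\,\zeta_l,\qquad
u_{ij}=\frac{W_{ij}}{|W_{ij}|},\qquad
Q_{ij}=\sum_{k\geq0}\alpha_k(s_j-s_i)\,\overline{u_{ij}}^{\,k}.$$
A label $(i,\ca,\ee)$ or $(i,\cb,\ee)$ consists of a point $i\in\ZZ$, a
colour $\ca$ or $\cb$, and a fourth root of unity $\ee$. We put
$$q_{(i,\ca,\ee),(j,\cb,\ee')}=\RE\bigl(\overline{\ee\ee'}\,Q_{ij}\bigr)
\qquad(i<j),$$
extend this symmetrically, and let all other $q_{\mu\nu}$ be zero.

For each $\gamma$, Lemma \ref{fock} gives a trace $\tau_\gamma$. Then
$\ff=\EE\tau_\gamma$ is a tracial state on the $*$-algebra freely
generated by the $X_\mu$ and the bounded Borel functions of
$(\gamma,\omega)$. The generators are bounded uniformly in $\gamma$. So
the GNS construction gives a von Neumann algebra with separable predual
and a faithful normal trace, in which the functions of $\gamma$ are
central.

Let $\cA_I$ be generated by the bounded functions of the configuration
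$\{(s_i,\xi_i,\zeta_i):s_i\in I\}$, and by the operators $X_{i,\ca,\ee}$
and $X_{i,\cb,\ee}$ where $i$ is the random index of the first, second,
\dots\ point in $I$. Such an operator is taken to be zero if the point
does not exist. These algebras increase with $I$. Let $\cA$ be the algebra
which they generate.

Let $x$ and $y$ be words in the generators of $\cA_I$ and $\cA_J$, with
$I\cap J=\emptyset$. No chord can join $x$ to $y$. So a diagram for $xy$
consists of a diagram for $x$ and one for $y$, which share a single face.
Now $Q_{ij}$ involves only the points in $[s_i,s_j]$. Hence in this face
the two parts depend on disjoint sets of coordinates $\zeta_l$, and
$\tau_\gamma(xy)=\tau_\gamma(x)\tau_\gamma(y)$. The two factors depend
only on the restrictions of $\gamma$ to $I$ and to $J$, so
$\ff(xy)=\ff(x)\ff(y)$. We have obtained a continuous Bernoulli system.

Choose $z_\ee\in\CC$ with $z_\ee^2=\ee/4$ and put
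\begin{equation}\label{flow}
B_I=\sum_{s_i\in I}\sqrt{\xi_i}\,
\Bigl(\zeta_i+\sum_\ee z_\ee(X_{i,\ca,\ee}+X_{i,\cb,\ee})\Bigr).
\end{equation}
By the triangle inequality for fixed $\gamma$, the norm $\|B_I\|_p$ is at
most $\|\sum_{s_i\in I}\sqrt{\xi_i}\|_p$ times a constant depending only
on $p$. This is finite and tends to $0$ with $|I|$. Formula \eqref{wick}
extends to $d_l\in L^{\infty-}(\Omega)$, and the construction is
translation invariant. Hence $B$ is a centred stationary flow.

\subsection{The moments of these flows}
For $r>0$ let $\EE_r$ denote expectation over the marked Poisson process
on $(0,r)$, with two extra points at $0$ and $r$ that have independent
marks $\xi$ and $\xi'$. Let $V$ be the sum of all marks in $[0,r]$. For
$n\geq4$ put
$$w_n(r)=\EE_r\bigl[\xi\xi'V^{n/2-2}\bigr],\qquad
\rho_n(r)=n\,\Gamma(n/2-1)\,w_n(r).$$

\begin{lemma}\label{expansion}
The moments $m_n$ of the flow \eqref{flow} satisfy $m_n'(0)=0$ for all
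$n$. There are an absolute constant $A$ and real $c$-linear maps
$\Psi_c:\cX^c\to\cX$ with $\|\Psi_c\|\leq A^c$, such that for small
$\|\alpha\|$
$$\Bigl(\frac{m_{k+4}''}{\rho_{k+4}}\Bigr)_{k\geq0}
=\alpha+\sum_{c\geq2}\Psi_c(\alpha,\dots,\alpha).$$
\end{lemma}

\begin{proof}
Expand $B_t^n$ into words in the $X_\mu$ and
$W=\sum_{s_i\in[0,t)}\sqrt{\xi_i}\zeta_i$, and apply \eqref{wick}. A chord
with point $i$ and root $\ee$ carries the factor $\xi_i\ee/4$. The term
without chords is $\int W^nd\omega=0$. Diagrams in which some chord has
no crossing cancel when we sum over the root of that chord. From now on
we omit them.

In each remaining non-zero term the chords use at least two points. Let
$i<i'$ be the smallest and the largest. In each face, $W-W_{ii'}$ is
rotation invariant and independent of everything else that occurs, so we
may replace $W$ by $W_{ii'}$. Therefore
$$\tau_\gamma(B_t^n)=\sum_{0\leq s_i<s_{i'}<t}H_n\bigl(\gamma|_{[s_i,s_{i'}]}\bigr),$$
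where $H_n$ is translation invariant, does not depend on $t$, and is
bounded by a polynomial in the sum of the marks. Mecke's formula for
pairs of Poisson points \cite[Theorem 4.4]{LP} gives
$$m_n(t)=\int_0^t(t-r)\,\EE_r[H_n]\,dr.$$
So $m_n'(0)=0$ and $m_n''(r)=\EE_r[H_n]$. In $H_n$ the variable $W$ is a
complex Gaussian of variance $V$. We sort the terms by their number $c$ of
crossings.

If $c=1$ there are two chords. The chord of colour $\ca$ belongs to the
point at $0$, and the other to the point at $r$. Summing over their roots
turns the weight of the crossing into
$\frac12\xi\xi'\sum_FQ_{ii'}(\omega_F)$. The summand for $F$ contributes
only if all $n-4$ letters $W$ lie in $F$, and
$$\int Q_{ii'}W^{n-4}d\omega=\alpha_{n-4}(r)\,\Gamma(n/2-1)\,V^{n/2-2}.$$
There are $2n$ such pairs of a diagram and a face: one chooses the
position and the colour of the chord end which follows $F$. Thus the
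terms with $c=1$ contribute $\rho_n\alpha_{n-4}$ to $m_n''$.

Now let $c\geq2$. The \emph{shape} of a term is its coloured pairing, with
the letters $W$, the points and the roots forgotten. A shape with $c$
crossings has $j$ chords, where $3\leq j\leq2c$. It is determined by the
colour of each chord end and by whether that end opens or closes. So there
are at most $16^j$ shapes with $j$ chords. Number the crossings of each
shape. The $k$-th component of $\Psi_c(\alpha^1,\dots,\alpha^c)$ is defined
as the contribution to $\EE_r[H_{k+4}]/\rho_{k+4}(r)$ of the shapes with
$c$ crossings, where $\alpha^m$ is used at the $m$-th crossing.

Fix a shape. At the $m$-th crossing choose one of the four faces, one
index $k_m$ in the series for $Q$, and one of the two terms in
$\RE z=(z+\bar z)/2$. The resulting scalar coefficient is bounded by
$2^{-c}\prod_m\|\alpha^m_{k_m}\|_\infty$. The sum of these bounds over all
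choices is $4^c\prod_m\|\alpha^m\|$.

Fix also these choices. We may multiply all $\zeta_l$ in a single face $F$
by a common phase. Hence the integral vanishes unless the number $k(F)$ of
letters $W$ in $F$ has one particular value, which depends only on the
choices. So the choices contribute to at most one moment, of order
$n=2j+\sum_Fk(F)$. We estimate this contribution in three steps.
\begin{enumerate}
\item[(a)] By H\"older's inequality, the integral over the faces is at most
$$\prod_F\int|W|^{k(F)}d\omega\leq\int|W|^{n-2j}d\omega
=\Gamma(n/2-j+1)\,V^{n/2-j}.$$
\item[(b)] Both extreme points must be used. So the moduli of the chord
factors, summed over points and roots, give at most $j^2\xi\xi'V^{j-2}$.
\item[(c)] The letters $W$ are distributed over the $2j+1$ gaps before,
between and after the chord ends. Two crossing chords give four faces at
the boundary, and each further chord increases this number by at least
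one. So the gaps belong to at least $j+2$ faces. As all $k(F)$ are
prescribed, there are at most $n^{j-1}$ distributions.
\end{enumerate}
After taking $\EE_r$ and dividing by $\rho_n(r)$, the product of these
three bounds becomes
$$\frac{j^2n^{j-2}\,\Gamma(n/2-j+1)}{\Gamma(n/2-1)}
=j^2\prod_{l=2}^{j-1}\frac n{n/2-l}
\leq j^2\prod_{l=2}^{j-1}\frac{2j}{j-l}\leq j^2(2e)^j,$$
where we used $n\geq2j$. This does not depend on $n$ or $r$. Summing over
choices and shapes gives
$\|\Psi_c\|\leq4^c\sum_{j\leq2c}j^2(32e)^j\leq A^c$.
\end{proof}

\begin{proposition}\label{slopezero}
Every admissible sequence with $f_n'(0)=0$ for all $n$ is the moment
sequence of a centred quantum L\'evy process.
\end{proposition}

\begin{proof}
After enlarging $K$, we have $K\geq1$ and constants $L_n\geq1$ with
$$|f_n''(r)|\leq\max\bigl(L_n,(Kn)^{n/2}r^{n/2-2}\bigr)\qquad(n\geq4,\ r>0).$$
Choose a strictly increasing sequence $x_n\geq2^nL_n$, $n\geq4$. Let the
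marks take the value $x_n$ with probability $2^{-n}x_n^{2-n/2}$, and the
value $1$ otherwise. All their moments are finite, and
$w_n(r)\geq\EE\,\xi^{n/2-1}\geq L_n$.

If $M$ is the number of Poisson points in $(0,r)$, then
$\EE_r[1/V]\leq\EE[1/(M+1)]\leq1/r$. By Jensen's inequality
$w_n(r)\geq r^{n/2-2}$. With Stirling's formula we conclude that
$$|f_n''|\leq(Kn)^{n/2}w_n\leq C^n\rho_n\qquad(n\geq4)$$
for some constant $C$.

By Lemma \ref{expansion} there is $0<\delta\leq\frac1{16}$ such that
$\Psi(\alpha)=\sum_{c\geq2}\Psi_c(\alpha,\dots,\alpha)$ has Lipschitz
constant at most $\frac12$ on the ball $\|\alpha\|\leq2\delta$. For large
$\lambda$ the sequence $\beta_k=\lambda^{-k-4}f_{k+4}''/\rho_{k+4}$
satisfies $\|\beta\|\leq\delta$. Then $\alpha\mapsto\beta-\Psi(\alpha)$ is
a contraction of this ball. Let $B$ be the flow \eqref{flow} for its fixed
point. For each $n$, the functions $\ff((\lambda B_t)^n)$ and $f_n(t)$ have
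the same second derivative, and both have value and slope zero at $t=0$.
So they agree.
\end{proof}

\subsection{The slopes at time zero}
These will be supplied by a classical process.

\begin{lemma}\label{convolution}
Multiplication $\cE_k\times\cE_l\to\cE_{k+l}$ is bounded. If $f$ and $g$
are admissible, then so is $f*g$, and $(f*g)_n'(0)=f_n'(0)+g_n'(0)$.
\end{lemma}

\begin{proof}
For $i=0,1,2$, integration shows that the $i$-th derivative of $h\in\cE_k$
is bounded by a constant times $\|h\|_{\cE_k}(1+t)^{k/2-i}$. The first
claim follows from Leibniz' rule. In the same way \eqref{growth} gives
$$\limsup_{t\to\infty}t^{i-k/2}|f_k^{(i)}(t)|\leq(K'k)^{k/2}\qquad(i=0,1,2),$$
and likewise for $g$, with $K'$ independent of $k$. So the upper limit in
\eqref{growth} for $(f*g)_n$ is at most $4\cdot2^n(K'n)^{n/2}$. Finally,
$f_kg_{n-k}=O(t^2)$ as $t\to0$ if $0<k<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
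Necessity is Proposition \ref{necessary}. For sufficiency let $f$ be
admissible and put $c_k=f_k'(0)$. For $k\geq2$ let $\nu_k$ be the measure
on the circle $z=R_ke^{i\theta}$, $R_k=2^k(1+|c_k|)$, given by
$$2|c_k|R_k^{-k}\bigl(1+\cos(k\theta-\arg c_k)\bigr)\frac{d\theta}{2\pi}.$$
Then $\int z^nd\nu_k=\delta_{nk}c_k$ for $n\geq1$, and
$\int|z|^pd\nu_k\leq2^{1-k}$ for $k\geq p+1$. So $\sum_k\nu_k$ is the L\'evy
measure of a centred complex compound Poisson process with finite moments
of all orders. Its moment sequence $g^+$ is given by the formal series
$$\sum_ng_n^+(t)\frac{z^n}{n!}=\exp\Bigl(t\sum_kc_k\frac{z^k}{k!}\Bigr).$$
Let $g^-$ be obtained in the same way from $(-c_k)$. It is the inverse of
$g^+$ for binomial convolution, and it is admissible by Proposition
\ref{necessary}. By Lemma \ref{convolution} and Proposition
\ref{slopezero}, $f*g^-$ is the moment sequence of a centred quantum L\'evy
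process. Adding the first compound Poisson process to it, in the tensor
product, gives the moments $f*g^-*g^+=f$.
\end{proof}

\section{Selfadjoint and order invariant processes}

\subsection{Selfadjoint processes}
Let $\cE_n^\RR$ be the space of real functions in $\cE_n$. The even moments
of a selfadjoint process are non-negative, so they cannot be arbitrary
elements of $\cE_n^\RR$. For finitely many moments, all such obstructions
can be removed by adding polynomials.

\begin{theorem}\label{selfadjoint}
Let $N\geq4$. There are polynomials $\pi_n\in\cE_n^\RR$, $2\leq n\leq N$,
with $\pi_n=0$ for odd $n$, which have the following property. For any
$f_n\in\cE_n^\RR$, $2\leq n\leq N$, and all sufficiently large $\lambda$,
there is a selfadjoint centred quantum L\'evy process with
$$\ff(B_t^n)=\lambda^n\pi_n(t)+f_n(t)\qquad(2\leq n\leq N,\ t\geq0).$$
\end{theorem}

\begin{proof}
By scaling, it suffices to find such polynomials for which $(\pi_n)$ is an
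interior point of the set of attainable tuples in
$\prod_{n=2}^N\cE_n^\RR$. Take the system of Section \ref{systems} with all
marks equal to $1$, with real $\alpha_0,\dots,\alpha_{N-4}$, and with all
other $\alpha_k$ zero. Consider the selfadjoint centred stationary flow
$$Y_I=\sum_{s_i\in I}\bigl(\RE\zeta_i+X_{i,\ca,1}+X_{i,\cb,1}\bigr).$$

By \eqref{wick}, its moment $m_n(t)$ is a polynomial in $\alpha$, of degree
bounded independently of $t$. The norms $\|Y_1\|_p$ are bounded uniformly
for $\|\alpha\|\leq\frac18$. By Proposition \ref{necessary} so is
$\|m_n\|_{\cE_n}$. Lagrange interpolation along rays and polarization
express the symmetric multilinear parts of $m_n$ through finitely many of
its values on this ball. Hence $\alpha\mapsto m_n\in\cE_n^\RR$ is a
continuous polynomial. The slope $m_n'(0)$ does not depend on $\alpha$,
since configurations with more than one point in $[0,t)$ contribute
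$O(t^2)$.

The derivative at $\alpha=0$ consists of the diagrams with one crossing. In
these $\alpha_k$ comes with a factor $\RE u_{ij}^k$ in one face. By rotation
invariance, this factor is orthogonal to all polynomials of degree less
than $k$ in the $\zeta_l$ and $\bar\zeta_l$. So $\alpha_k$ does not enter
the derivative of $m_n$ for $n<k+4$. For $n=k+4$ only diagrams with two
chords contribute, with all $k$ letters $\RE W$ in that face, and
$$\int\RE(u_{ij}^k)\,(\RE W)^kd\omega=2^{-k}\int|W_{ij}|^kd\omega.$$
Counting as in Lemma \ref{expansion}, we find that $\alpha_k$ contributes
$2^{1-k}\rho_n\alpha_k$ to $m_n''$. For the present marks, $\rho_n(r)$ lies
between two positive multiples of $(1+r)^{n/2-2}$. Thus the derivative of
$\alpha\mapsto(m_4'',\dots,m_N'')$ at $0$ is triangular with invertible
diagonal.

Now add to $Y$, in the tensor product, a classical compensated compound
Poisson process with L\'evy measure $(1+\theta(x))\,dx$ on $[-1,1]$. Here
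$\theta$ is a small element of the real span of $x^2,\dots,x^N$. By Lemma
\ref{convolution} the moments of the sum are continuous polynomials in
$(\theta,\alpha)$. Their slopes at $0$ depend only on $\theta$, through the
invertible linear map $\theta\mapsto(\int_{-1}^1x^n\theta\,dx)_{2\leq n\leq N}$.
The derivative in $\alpha$ is still triangular, with the same diagonal. So
the total derivative at $(0,0)$ is invertible. By the inverse function
theorem, the moments $(\pi_n)$ at $(0,0)$ form an interior point.

For $\alpha=0$ the summands of $Y$ are exchangeable, with a joint
distribution independent of $\gamma$. So $\tau_\gamma(Y_t^n)$ is a
polynomial in the number of points in $[0,t)$, and the $\pi_n$ are
polynomials in $t$. At $(0,0)$ the odd moments of both processes vanish,
hence so do the odd $\pi_n$.
\end{proof}

Together with Proposition \ref{necessary} this settles each odd moment.

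\begin{corollary}
For odd $n$, the $n$-th moments of selfadjoint centred quantum L\'evy
processes are exactly the functions in $\cE_n^\RR$. For example, there is
such a process with $\ff(B_t^5)=t^{5/2}$.
\end{corollary}

The fourth moment can also be described exactly.

\begin{proposition}
A function $f$ is the fourth moment of a selfadjoint centred quantum L\'evy
process with $\ff(B_1^2)=1$ if and only if $f\in\cE_4^\RR$, $f'(0)\geq0$
and $2\leq f''\leq6$.
\end{proposition}

\begin{proof}
For $n=4$, the right side of \eqref{difference} equals $4h^2+2\ff(abab)$,
and $|\ff(abab)|\leq\|ab\|_2^2=h^2$. Also $f\geq0$. This gives necessity.

Conversely, put $c=f'(0)$ and $q(r)=\frac12f''(|r|)-2\in[-1,1]$, so that
$$f(t)=ct+\int_0^t\!\!\int_0^t\bigl(2+q(s-s')\bigr)\,ds\,ds'.$$
For $c=0$ this is the fourth moment of the Brownian motion with
commutation kernel $q(s-s')$ from \cite[Proposition 4.12]{KS}.

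For $c>0$ we use random signs, as in \cite{Sp}. Take a Poisson process
$(s_i)$ of intensity $1/c$ and, given this process, independent signs
$\ee_{ij}$, $i<j$, with means $q(s_i-s_j)$. Let $v_i$ be selfadjoint
unitaries with $v_iv_j=\ee_{ij}v_jv_i$. Use the trace which vanishes on all
non-empty products of distinct $v_i$, averaged over points and signs. Let
$\cA_I$ be generated by the points in $I$, the signs between them and their
unitaries. As in Section \ref{systems} this is a continuous Bernoulli
system. The flow $B_I=\sqrt c\sum_{s_i\in I}v_i$ has second moment $t$. In
its fourth moment, four equal indices give $ct$ and two pairs of indices
give the double integral.
\end{proof}

We have not determined the exact positivity constraints on the even
moments of order six and higher, nor those which link different moments of
a selfadjoint process.

\subsection{Order invariant processes}
We end with a converse of \cite[Theorem 4.10]{KS}.

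\begin{proposition}
Functions $f_2,\dots,f_N$ are the moments of orders $2,\dots,N$ of a centred
order invariant quantum L\'evy process if and only if each $f_n$ lies in
the complex span $\cP_n$ of $t,t^2,\dots,t^{\lfloor n/2\rfloor}$.
\end{proposition}

\begin{proof}
The moments of such a process are polynomials by \cite[Theorem 4.10]{KS},
and the polynomials in $\cE_n$ form the space $\cP_n$.

For the converse we pass from moments to free cumulants. For centred
variables this is a bijection of $\prod_{n=2}^N\cP_n$. Because of free
products, the attainable tuples of cumulants are closed under addition. If
$(\kappa_n(t))_n$ is attainable, then so is $(z^n\kappa_n(st))_n$ for
$z\in\CC$ and $s>0$. By Newton's identities the first $N$ power sums of $N$
complex numbers are arbitrary. Hence $(a_n\kappa_n(st))_n$ is attainable
for all $a_2,\dots,a_N\in\CC$.

Apply this to the centred classical Poisson process. By Lehner's formula
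\cite{Leh}, the $n$-th free cumulant is the sum of the products of
classical cumulants over those partitions of $\{1,\dots,n\}$ whose crossing
graph is connected. So $\kappa_n(t)=\sum t^{|\pi|}$, summed over connected
partitions $\pi$ without singletons. For $1\leq j\leq n/2$ the residue
classes modulo $j$ form such a partition with $j$ blocks. Thus all
coefficients of $\kappa_n\in\cP_n$ are positive, and the functions
$\kappa_n(st)$, $s>0$, span $\cP_n$.
\end{proof}

\end{document}
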